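\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathcal{#1}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Prem}{\operatorname{Prem}}

\begin{document}

\title[$\kappa$-join-complete extensions]{$\kappa$-Join-Complete Extensions in Every Variety of Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every cardinal $\kappa$, every Heyting algebra embeds into an algebra of the variety it generates in which all sets of fewer than $\kappa$ elements have joins. Countable joins can even be realized as unions of open sets. Thus Kuznetsov's question, whether every variety of Heyting algebras is generated by complete algebras or by topologies, has a positive answer when only joins of bounded size, or only countable unions, are required. The embedding theorem holds in all varieties of residuated lattices with a compatible interior operator.
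\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the problem of adjoining infinite joins to an ordered algebra without losing any of its equations. We solve it, for joins of any bounded size, in every variety of Heyting algebras. The same argument applies to the open elements of transitive modal algebras and to the negative idempotents of $n$-potent commutative residuated lattices.

A Heyting algebra is \emph{$\kappa$-join-complete} if each of its subsets of cardinality less than $\kappa$ has a join, and \emph{$\sigma$-join-complete} if this holds for $\kappa=\aleph_1$. An embedding of $\m A$ into $\m B$ is \emph{pure} if every finite system of equations with constants from $A$ that is solvable in $\m B$ is solvable in $\m A$. Embeddings are not required to preserve infinite joins, or to have join-dense images. We write $\Var(\m A)$ for the variety generated by $\m A$.

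The join-completions of a Heyting algebra that are again Heyting algebras are described by Gil-F\'erez, Spada, Tsinakis and Zhou \cite{GSTZ} in terms of nuclei. It is much harder to remain inside a given variety. Only three varieties of Heyting algebras are closed under Dedekind-MacNeille completions \cite{HB04}. Hyper-MacNeille completions serve for the finitely generated varieties and for those defined by $\mathcal P_3$-equations \cite{CGT17,HL21}. Canonical extensions and Shehtman's ultrabouquets \cite{She98} require Kripke completeness, which can fail \cite{She77}. Behind this line of work stands the question of Kuznetsov \cite{Kuz74}: is every variety of Heyting algebras generated by algebras of open sets, or at least by complete algebras? (See \cite{BH19,BGJ}.) The analogous questions have negative answers for interior algebras \cite{Ger75,Lit04} and bi-Heyting algebras \cite{BGJ}, and an orthomodular lattice need not embed into a $\sigma$-complete one \cite{Hig26}. We know of no earlier construction that works in every variety of Heyting algebras, even for countable joins.

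The article is arranged as follows. Section~\ref{s:prelim} introduces compatible interior operators and their open elements. Section~\ref{s:free} presents, by generators and relations, the algebra $\m J_\kappa(\m A)$ obtained from $\m A$ by freely adjoining joins of fewer than $\kappa$ open elements within a given variety. The difficulty is to show that these relations do not collapse $\m A$, and it is overcome in Section~\ref{s:embedding}.

\begin{thm}[See Theorem~\ref{thm:main}]\label{A}
Let $\cls V$ be a variety of residuated lattices, possibly with further operations, that has a compatible interior operator. For every $\m A\in\cls V$ and every infinite regular cardinal $\kappa$, the canonical homomorphism $\m A\to\m J_\kappa(\m A)$ is a pure embedding.
\end{thm}

In a Heyting algebra every element is open. Section~\ref{s:applications} draws the consequences, the first of which is our principal application.

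\begin{cor}[See Corollary~\ref{cor:heyting}]
For every cardinal $\kappa$, every Heyting algebra $\m A$ has a pure embedding into a $\kappa$-join-complete member of $\Var(\m A)$. Hence every variety of Heyting algebras is generated by its $\kappa$-join-complete members.
\end{cor}

\begin{cor}[See Corollary~\ref{cor:logic}]
The addition of disjunctions of arbitrary infinite length is conservative over every intermediate logic.
\end{cor}

In Section~\ref{s:topology} we combine Theorem~\ref{A} with a Baire category argument to reach the topological form of the question.

\begin{thm}[See Theorem~\ref{thm:top}]
For every Heyting algebra $\m A$ there are a topological space and a subalgebra of its Heyting algebra of open sets that is a base, is closed under countable unions, contains a copy of $\m A$, and belongs to $\Var(\m A)$.
\end{thm}

These results concern joins of bounded size. They do not provide arbitrary infinite meets, and they do not decide Kuznetsov's question for unrestricted joins. Section~\ref{s:discussion} shows that, in the generality of Theorem~\ref{A}, neither can be obtained.

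\section{Preliminaries}\label{s:prelim}

This section fixes the class of structures to which our construction applies. General background may be found in \cite{GJKO}.

A \emph{residuated lattice} is an algebra $\langle A,\land,\lor,\cdot,\backslash,/,\ut\rangle$ with a lattice reduct and a monoid reduct, such that
\[
ab\le c\iff b\le a\backslash c\iff a\le c/b .
\]
Its multiplication distributes over joins. A \emph{Brouwerian algebra} is a residuated lattice in which multiplication is the meet; we then write $\to$ for the residual and $1$ for $\ut$. A \emph{Heyting algebra} is a Brouwerian algebra with a constant $0$ for the least element. Throughout, a variety of residuated lattices may have any set of further finitary operations and constants.

\begin{definition}\label{def:interior}
A \emph{compatible interior operator} for a variety $\cls V$ of residuated lattices is a unary term $\Box$ with the following properties in every $\m A\in\cls V$. An element $g$ is called \emph{open} if $\Box g=g$.
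\begin{enumerate}[(I1)]
\item $\Box$ is order-preserving, $\Box\ut=\ut$, and $\Box\Box a=\Box a\le a\land\ut$ for all $a\in A$.
\item Open elements are central idempotents, and the product of two open elements is open.
\item For every open $g$, the relation $\theta_g=\{\langle a,b\rangle\mid ga=gb\}$ is a congruence of $\m A$.
\end{enumerate}
\end{definition}

If $g\le\ut$ is a central idempotent, then $\theta_g$ respects the operations of a residuated lattice. So (I3) restricts only the further operations.

\begin{lemma}\label{lem:open}
Let $\m A$ belong to a variety with a compatible interior operator.
\begin{enumerate}[(i)]
\item If a nonempty set of open elements has a join in $\m A$, this join is open.
\item If $g$ is open, then $a/\theta_g\le b/\theta_g$ if and only if $ga\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is the join in (i), every member $g$ of the set satisfies $g=\Box g\le\Box b$. Hence $b\le\Box b$. In (ii), $a/\theta_g\le b/\theta_g$ means that $ga\lor gb=gb$, that is, $ga\le gb$. This is equivalent to $ga\le b$, because $gg=g\le\ut$.
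\end{proof}

\begin{example}\label{ex:interiors}\leavevmode
\begin{enumerate}[(i)]
\item For Brouwerian and Heyting algebras take $\Box x=x$. One may add any operations that are \emph{compatible} in the sense of \cite{CC01}, that is, respect all Heyting congruences. Constants and nuclei are examples.
\item For commutative residuated lattices satisfying $(x\land\ut)^{n+1}\approx(x\land\ut)^n$, with $n\ge1$, take $\Box x=(x\land\ut)^n$. The open elements are the idempotents below $\ut$.
\item A \emph{transitive modal algebra} is a Boolean algebra with an operation $m$ that preserves $1$ and $\land$ and satisfies $ma\le mma$. Take $\Box x=x\land mx$. The open elements are those with $g\le mg$, and (I3) holds because $g\land ma=g\land m(g\land a)$ for such $g$.
\end{enumerate}
\end{example}

We say that $\m A$ \emph{has open $\kappa$-joins} if every nonempty set of fewer than $\kappa$ open elements has a join in $\m A$.

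\section{Free join-complete extensions of residuated structures}\label{s:free}

In this section and the next we fix a variety $\cls V$ with a compatible interior operator $\Box$, an algebra $\m A\in\cls V$, and an infinite regular cardinal $\kappa$. We construct the free algebra with open $\kappa$-joins over $\m A$. The construction is routine, but its details are needed later.

We first introduce a variable for each join to be adjoined. A term of the form $\Box t$ is called \emph{open}. Put $X_0=\emptyset$. Given $X_\alpha$, let $T_\alpha$ be the set of terms built from the variables in $X_\alpha$ and a constant for each element of $A$. Let $X_{\alpha+1}$ consist of one variable $y_I$ for each nonempty set $I$ of fewer than $\kappa$ open terms of $T_\alpha$. Take unions at limit ordinals, and put $X=X_\kappa$ and $T=T_\kappa$. By regularity, $y_I\in X$ for every nonempty set $I$ of fewer than $\kappa$ open terms of $T$.

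Fix a well-order $\prec$ of $X$ in which every $X_\alpha$ is an initial segment. Then
\begin{equation}\label{eq:rank}
\text{every variable occurring in a member of $I$ precedes $y_I$.}
\end{equation}

An \emph{interpretation} in an algebra $\m C\in\cls V$ is a homomorphism $v$ from the term algebra on $T$ to $\m C$ whose restriction to the constants from $A$ is a homomorphism $\m A\to\m C$. For a set $\Phi$ of inequalities between terms of $T$, we write $\Phi\models s\le t$ if every interpretation satisfying $\Phi$ satisfies $s\le t$. By the compactness theorem, a finite subset of $\Phi$ then suffices.

Define
\begin{align*}
\Gamma_0&=\{\,i\le y_I\mid y_I\in X,\ i\in I\,\},\\
\Gamma_{\alpha+1}&=\Gamma_\alpha\cup\{\,y_I\le t\mid y_I\in X,\ t\in T,\ \Gamma_\alpha\models i\le t\text{ for all }i\in I\,\},
\end{align*}
with unions at limit ordinals, and put $\Gamma=\Gamma_\kappa$. The members of $\Gamma$ are called \emph{axioms}. The \emph{height} of an axiom is the least $\alpha$ for which it belongs to $\Gamma_\alpha$. Compactness and the regularity of $\kappa$ give
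\begin{equation}\label{eq:closed}
\text{if $\Gamma\models i\le t$ for all $i\in I$, then $y_I\le t$ is an axiom.}
\end{equation}

Let $\m J_\kappa(\m A)$ be the quotient of the term algebra by the intersection of the kernels of all interpretations that satisfy $\Gamma$. It belongs to $\cls V$. Writing $[t]$ for the class of $t$, we have $[s]\le[t]$ if and only if $\Gamma\models s\le t$. The map $\eta\colon a\mapsto[a]$ is a homomorphism $\m A\to\m J_\kappa(\m A)$.

\begin{proposition}\label{prop:free}
The algebra $\m J_\kappa(\m A)$ has open $\kappa$-joins. If $\m C\in\cls V$ has open $\kappa$-joins, then every homomorphism $h\colon\m A\to\m C$ is of the form $\bar h\eta$ for a unique homomorphism $\bar h\colon\m J_\kappa(\m A)\to\m C$ that preserves these joins.
\end{proposition}

\begin{proof}
A nonempty set of fewer than $\kappa$ open elements has the form $\{[i]\mid i\in I\}$ with $y_I\in X$. The element $[y_I]$ is an upper bound of it by $\Gamma_0$, and it is the least one by \eqref{eq:closed}.

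Given $h$, define an interpretation $v$ that extends $h$ by $v(y_I)=\bigvee_{i\in I}v(i)$, using recursion along $\prec$. By induction on $\alpha$, it satisfies every $\Gamma_\alpha$. So it induces a homomorphism $\bar h$, which preserves the joins just described. The same recursion shows that there is no other choice.
\end{proof}

\section{The embedding theorem}\label{s:embedding}

The main result of this section is Theorem~\ref{thm:main}. It rests on the fact that any finitely many axioms can be satisfied in $\m A$ itself.

It is natural to interpret $y_I$ as the join of finitely many members of $I$, much as in the $\varepsilon$-substitution method (see \cite{Avi02}). An axiom $y_I\le t$ then holds if, for each chosen $i$, the finitely many lower axioms that yield $i\le t$ hold. But those axioms may force more members of $I$ to be chosen, and the process need not stop. The remedy is that the lower axioms are needed only below $y_I$, and there no further member of $I$ has to be chosen. We keep track of this by attaching a guard to each axiom. The proof that the process then stops is reminiscent of Coquand's proof that interactions of well-founded strategies are finite \cite{Coq95}.

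\subsection{Tasks and witnesses}

For each $y=y_I\in X$ fix a term $i_y\in I$. An axiom $\varphi$ of positive height has the form $y_I\le t$, and we say that it \emph{bounds} $y_I$. For such a $\varphi$ and each $i\in I$, fix a finite set $\Prem(\varphi,i)$ of axioms of smaller height with
\[
\Prem(\varphi,i)\models i\le t .
\]
For $R\subseteq X$ and $y\in X$, put $R_{\prec y}=\{x\in R\mid x\prec y\}$.

\begin{definition}\label{def:tasks}
A \emph{task} is a pair $\langle S,\varphi\rangle$, where $\varphi$ is an axiom and $S$ is a finite subset of $X$, called the \emph{guard}. Let $\cls T$ be a set of tasks and let $y=y_I$.
\begin{enumerate}[(i)]
\item A \emph{witness} for $y$ in $\cls T$ is either the pair $\langle\emptyset,i_y\rangle$, or a pair $\langle R,i\rangle$ such that $i\in I$, $y\notin R$, and $\langle R,\,i\le y\rangle\in\cls T$.
\item If $\varphi$ bounds $y$ and $\langle R,i\rangle$ is a witness for $y$, the \emph{successors} of $\langle S,\varphi\rangle$ \emph{along} $\langle R,i\rangle$ are the finitely many tasks
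\[
\langle S\cup R_{\prec y}\cup\{y\},\ \psi\rangle,\qquad\psi\in\Prem(\varphi,i).
\]
\end{enumerate}
\end{definition}

Now fix a finite set $\Phi$ of axioms, and call the tasks $\langle\emptyset,\varphi\rangle$ with $\varphi\in\Phi$ \emph{initial}. Let $\cls T$ be the least set of tasks that contains the initial ones and is closed under successors along witnesses in $\cls T$. Every $\tau\in\cls T$ has a \emph{history}
\[
\tau_0,\ w_0,\ \tau_1,\ \dots,\ w_{n-1},\ \tau_n=\tau,
\]
in which $\tau_0$ is initial and $\tau_{k+1}$ is a successor of $\tau_k$ along the witness $w_k$. Along a history the guards can only grow, and the heights of the axioms strictly decrease.

\subsection{Finiteness of the set of tasks}

Identify the subsets of $X$ with the points of the compact space $2^X$. Order them lexicographically: $G<G'$ if the $\prec$-least element of their symmetric difference belongs to $G'$.

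\begin{lemma}\label{lem:lex}
Every nonempty closed subset $\cls G$ of $2^X$ has a least element.
\end{lemma}

\begin{proof}
Define $G$ by recursion along $\prec$. Omit $x$ from $G$ if some member of $\cls G$ agrees with $G$ on the predecessors of $x$ and omits $x$; otherwise put $x$ into $G$. At each stage the members of $\cls G$ that agree with the choices made so far form a nonempty closed set. At limit stages, and at the end, this follows by compactness. Hence $G\in\cls G$, and it is least by construction.
\end{proof}

\begin{lemma}\label{lem:finite}
The set $\cls T$ is finite.
\end{lemma}

\begin{proof}
Suppose that it is infinite. For a nonprincipal ultrafilter $U$ on $\cls T$, let
\[
G(U)=\{x\in X\mid x\text{ belongs to the guard of $U$-almost every task}\}.
\]
The nonprincipal ultrafilters on $\cls T$ form a nonempty compact space, and $G$ maps this space continuously into $2^X$. By Lemma~\ref{lem:lex}, we may choose $U$ so that $G(U)$ is least. From now on, ``almost all'' refers to $U$.

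Fix a history for each $\tau\in\cls T$, and regard its entries $\tau_k$ and $w_k$ as partial functions of $\tau$. There are finitely many initial tasks, so $\tau_0$ is the same for almost all $\tau$. Suppose that $\tau_k$ is defined and equal to a fixed task $\sigma$ for almost all $\tau$. Since $U$ is nonprincipal, almost all $\tau$ differ from $\sigma$. Hence $w_k$ and $\tau_{k+1}$ are defined for almost all $\tau$. If $w_k$ is the same for almost all $\tau$, then so is $\tau_{k+1}$, because $\sigma$ has only finitely many successors along one witness. Heights cannot decrease forever. We therefore reach a $k$ such that $\tau_k$ equals a fixed task $\langle S,\varphi\rangle$ for almost all $\tau$, while $w_k$ is not constant on any set in $U$.

Let $y$ be the variable bounded by $\varphi$. For almost all $\tau$, the witness $w_k=\langle R,i\rangle$ differs from $\langle\emptyset,i_y\rangle$. For these $\tau$ we have $y\notin R$, and
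\[
f(\tau)=\langle R,\,i\le y\rangle
\]
is a task in $\cls T$. The map $f$ is not constant on any set in $U$, so the image $U'$ of $U$ under $f$ is a nonprincipal ultrafilter on $\cls T$.

The guard of $\tau$ contains the guard of $\tau_{k+1}$, and hence contains $R_{\prec y}\cup\{y\}$. The guard $R$ of $f(\tau)$ omits $y$. It follows that
\[
G(U')_{\prec y}\subseteq G(U)\qquad\text{and}\qquad y\in G(U)\setminus G(U').
\]
Thus $G(U')<G(U)$, contrary to the choice of $U$.
\end{proof}

\subsection{Satisfying finitely many axioms}

We now read an interpretation off $\cls T$.

\begin{lemma}\label{lem:sat}
Every finite set $\Phi$ of axioms is satisfied by an interpretation in $\m A$ that is the identity on $A$.
\end{lemma}

\begin{proof}
Let $\cls T$ be as above. For finite $S\subseteq X$ write $v(S)=\prod_{x\in S}v(x)$, with $v(\emptyset)=\ut$. Put $v(a)=a$ for $a\in A$, and
\begin{equation}\label{eq:v}
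v(y)=\bigvee\{\,v(R_{\prec y})\,v(i)\mid\langle R,i\rangle\text{ is a witness for $y$ in }\cls T\,\}.
\end{equation}
The join is nonempty, and it is finite by Lemma~\ref{lem:finite}. By \eqref{eq:rank}, it involves only variables that precede $y$. So \eqref{eq:v} is a legitimate recursion along $\prec$. By (I2) and Lemma~\ref{lem:open}(i), every $v(y)$ is open. Consequently each $v(S)$ is open, does not depend on the order of its factors, and $v(S\cup S')=v(S)v(S')$.

We claim that
\begin{equation}\label{eq:claim}
v(S)\,v(s)\le v(t)\qquad\text{for every task }\langle S,\,s\le t\rangle\in\cls T.
\end{equation}
For the initial tasks, this is the assertion of the lemma. We argue by induction on the height of the axiom.

An axiom of height $0$ has the form $i\le y$, where $y=y_I$ and $i\in I$. If $y\in S$, then $v(S)v(i)\le v(y)$, since all factors lie below $\ut$. If $y\notin S$, then $\langle S,i\rangle$ is a witness for $y$, and $v(S)v(i)\le v(S_{\prec y})v(i)\le v(y)$.

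Now let $\varphi$ be an axiom $y\le t$ of positive height, with $\langle S,\varphi\rangle\in\cls T$. Consider a witness $\langle R,i\rangle$ for $y$, and put
\[
g=v(S\cup R_{\prec y}\cup\{y\}),\qquad h=v(R_{\prec y})\,v(i).
\]
All successors of $\langle S,\varphi\rangle$ along $\langle R,i\rangle$ belong to $\cls T$. By the induction hypothesis and Lemma~\ref{lem:open}(ii), the composite of $v$ with the quotient map $\m A\to\m A/\theta_g$ satisfies $\Prem(\varphi,i)$. This composite is an interpretation, so it satisfies $i\le t$. In other words, $g\,v(i)\le v(t)$. The element $h$ is open and $h\le v(y)$, so $h=hh\le h\,v(y)$. Therefore
\[
v(S)\,h\le v(S)\,h\,v(y)=g\,v(i)\le v(t).
\]
Taking the join over all witnesses for $y$, we obtain $v(S)v(y)\le v(t)$. This proves \eqref{eq:claim}.
\end{proof}

\begin{theorem}\label{thm:main}
The homomorphism $\eta\colon\m A\to\m J_\kappa(\m A)$ is a pure embedding.
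\end{theorem}

\begin{proof}
Suppose that $[t_1],\dots,[t_n]$ solve a finite system of equations with constants from $A$, the constants being interpreted by $\eta$. The equations obtained by substituting $t_1,\dots,t_n$ for the unknowns follow from $\Gamma$, and hence from a finite subset $\Phi$ of $\Gamma$. Let $v$ be given by Lemma~\ref{lem:sat}. Then $v(t_1),\dots,v(t_n)$ solve the system in $\m A$. Applying this to a single equation $a\approx b$ without unknowns shows that $\eta$ is injective.
\end{proof}

\section{Join-complete extensions of Heyting algebras and related structures}\label{s:applications}

We now specialize Theorem~\ref{thm:main} to the structures of Example~\ref{ex:interiors}. Since $\kappa$ can always be increased, it need not be assumed regular.

\begin{corollary}\label{cor:heyting}
Let $\m A$ be a Heyting algebra and $\kappa$ a cardinal. Then $\m A$ has a pure embedding into a $\kappa$-join-complete Heyting algebra that satisfies all identities of $\m A$, including those with constants from $A$. In particular, every variety of Heyting algebras is generated by its $\kappa$-join-complete members. The same holds for Heyting algebras with compatible operations and, for nonempty joins, for Brouwerian algebras.
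\end{corollary}

\begin{proof}
Expand $\m A$ by a constant for each of its elements, and let $\cls V$ be the variety generated by the expansion. Apply Proposition~\ref{prop:free} and Theorem~\ref{thm:main} with $\Box x=x$.
\end{proof}

The same proof, with the other two operators of Example~\ref{ex:interiors}, gives the next result.

\begin{corollary}\label{cor:others}
Let $\kappa$ be a cardinal.
\begin{enumerate}[(i)]
\item Every commutative residuated lattice $\m A$ that satisfies $(x\land\ut)^{n+1}\approx(x\land\ut)^n$ has a pure embedding into a member of $\Var(\m A)$ in which every nonempty set of fewer than $\kappa$ idempotents below $\ut$ has a join.
\item Every transitive modal algebra $\m A$ has a pure embedding into a member of $\Var(\m A)$ in which every set of fewer than $\kappa$ open elements has a join.
\end{enumerate}
\end{corollary}

Part (ii) applies even to the varieties of \cite{Lit04}, which are not generated by their complete members.

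The logical form of Corollary~\ref{cor:heyting} makes no reference to a cardinal. Given an intermediate logic $L$, enlarge its language by a formula $\bigvee\Psi$ for every nonempty set $\Psi$ of formulas, with arbitrary well-founded nesting. The axioms of the calculus $L^{\vee}$ are all substitution instances, in the enlarged language, of theorems of $L$, together with the formulas $\psi\to\bigvee\Psi$ for $\psi\in\Psi$. Its rules are modus ponens and the rule that infers $\bigvee\Psi\to\chi$ from all $\psi\to\chi$ with $\psi\in\Psi$. Derivations are well-founded trees.

\begin{corollary}\label{cor:logic}
Let $\Delta\cup\{\chi\}$ be a set of ordinary formulas. If $\chi$ is derivable from $\Delta$ in $L^{\vee}$, then it is derivable from $\Delta$ in $L$.
\end{corollary}

\begin{proof}
Choose $\kappa$ larger than the length of every disjunction in the derivation. Let $\m A$ be the Lindenbaum algebra of $\Delta$ over $L$, in the variables of $\Delta$ and of the derivation. Embed $\m A$ into a $\kappa$-join-complete $\m B\in\Var(\m A)$. Evaluate each variable as its class in $\m A$, and each disjunction as a join in $\m B$. By induction, every formula derived has value $1$. Hence $\chi$ has value $1$ in $\m A$.
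\end{proof}

\section{Topological representations of Heyting algebras}\label{s:topology}

A $\sigma$-join-complete Heyting algebra need not have any prime filter that respects all countable joins. The aim of this section is to pass to a larger algebra of the same variety that has enough of them. We use the category argument of the Loomis-Sikorski theorem \cite{Sik69}, and we attach points to filters in a way that resembles Shehtman's ultrabouquets \cite{She98}.

A \emph{KM-algebra} is a Heyting algebra with a unary operation $^*$ that satisfies
\begin{equation}\label{eq:km}
x\le x^*,\qquad x^*\to x\approx x,\qquad x^*\le z\lor(z\to x).
\end{equation}
We need the following theorem of Kuznetsov \cite[Corollary~2]{Kuz85}; see also \cite{Mur17}.

\begin{theorem}[Kuznetsov]\label{thm:kuz}
Every Heyting algebra $\m A$ embeds into a member of $\Var(\m A)$ that is the Heyting reduct of a KM-algebra.
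\end{theorem}

The next lemma is well known (see \cite{CC01}).

\begin{lemma}\label{lem:km}
The operation $^*$ of a KM-algebra is order-preserving and compatible.
\end{lemma}

\begin{proof}
If $a\le b$, then $a^*\le b^*\lor(b^*\to a)\le b^*\lor(b^*\to b)=b^*$. With $a=b$, the same computation shows that in any Heyting algebra at most one element satisfies the conditions \eqref{eq:km} imposed on $a^*$. These conditions pass to Heyting quotients. Hence a Heyting congruence that identifies $a$ and $b$ also identifies $a^*$ and $b^*$.
\end{proof}

\begin{theorem}\label{thm:top}
For every Heyting algebra $\m A$ there are a topological space $P$ and a subalgebra $\cls C$ of the Heyting algebra of open subsets of $P$ such that:
\begin{enumerate}[(i)]
\item $\cls C$ is a base of $P$ and is closed under countable unions;
\item $\m A$ embeds into $\cls C$, and $\cls C\in\Var(\m A)$.
\end{enumerate}
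\end{theorem}

\begin{proof}
For trivial $\m A$ take the empty space. Otherwise, Theorem~\ref{thm:kuz}, Lemma~\ref{lem:km} and Corollary~\ref{cor:heyting} provide a $\sigma$-join-complete KM-algebra whose Heyting reduct $\m B$ contains $\m A$ and belongs to $\Var(\m A)$.

Let $Y$ be the set of prime filters of $\m B$, and put $\hat b=\{x\in Y\mid b\in x\}$ for $b\in B$. The sets $\hat a\setminus\hat c$ form a base of a compact Hausdorff topology on $Y$, and $\hat a\setminus\hat c\ne\emptyset$ exactly when $a\not\le c$. Until the last step, topological notions refer to this topology. By Baire's theorem, no nonempty open set is meagre.

\smallskip\noindent\emph{Step 1: the points.}
Let $P$ be the set of those $x\in Y$ for which $c^*\in x$ and $c\notin x$ for some $c\in B$. It is open. It is also dense: if $a\not\le c$, then $a\land c^*\not\le c$ because $c^*\to c=c$, so $\hat a\setminus\hat c$ meets $P$. Thus $Y\setminus P$ is meagre.

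Let $x\in P$, with $c$ as above. For every $b\in B$ we have $b\lor(b\to c)\in x$, and hence $b\in x$ or $b\to c\in x$. So the quotient $\m B/x$ has a largest element different from $1$, namely $s_x=c/x$.

\smallskip\noindent\emph{Step 2: the algebra.}
Let $C$ consist of the pairs $\langle b,u\rangle\in B\times\prod_{x\in P}B/x$ such that
\begin{enumerate}[(a)]
\item $u_x\land s_x=(b/x)\land s_x$ for every $x\in P$, and
\item $u_x=b/x$ for all $x\in P$ outside a meagre set.
\end{enumerate}
Having the same meet with $s_x$ is a congruence of $\m B/x$, and the meagre sets form an ideal. Hence $C$ is the universe of a subalgebra $\m C$ of the product, and so $\m C\in\Var(\m A)$. The map $b\mapsto\langle b,(b/x)_{x\in P}\rangle$ embeds $\m B$ into $\m C$.

\smallskip\noindent\emph{Step 3: the representation.}
Put $O(b,u)=\{x\in P\mid u_x=1\}$. Each $\m B/x$ is nontrivial and its top element is join-irreducible. So $O$ is a homomorphism of bounded lattices from $\m C$ to the power set of $P$.

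We show that $O$ is injective. By (b), the set $O(b,u)$ differs from $\hat b$ by a meagre set. For $b\ne b'$, the symmetric difference of $\hat b$ and $\widehat{b'}$ is a nonempty open set. Hence $O(b,u)$ determines $b$. It then determines $u$ as well: $u_x=1$ for $x\in O(b,u)$, and $u_x=(b/x)\land s_x$ for all other $x$, by (a).

\smallskip\noindent\emph{Step 4: countable unions.}
Let $\langle b_n,u^n\rangle\in C$ for $n<\omega$, and let $b=\bigvee_n b_n$ in $\m B$. Put $u_x=1$ if $u^n_x=1$ for some $n$, and $u_x=(b/x)\land s_x$ otherwise. If $u^n_x=1$, then $s_x\le b_n/x\le b/x$. So $\langle b,u\rangle$ satisfies (a).

The closed set $N=\hat b\setminus\bigcup_n\widehat{b_n}$ has empty interior. Indeed, if $\hat a\setminus\hat c\subseteq N$, then $a\land b_n\le c$ for all $n$. Hence $a\land b\le c$, and since $\hat a\setminus\hat c\subseteq\hat b$, the set $\hat a\setminus\hat c$ is empty.

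Outside a meagre set, therefore, $x\notin N$ and $u^n_x=b_n/x$ for all $n$. Consider such an $x\in P$. If $b\in x$, then some $b_n\in x$, and $u_x=1=b/x$. If $b\notin x$, then no $u^n_x$ equals $1$, and $u_x=(b/x)\land s_x=b/x$. So (b) holds. Thus $\langle b,u\rangle\in C$, and $O(b,u)=\bigcup_nO(b_n,u^n)$.

\smallskip\noindent\emph{Step 5: the topology.}
Let $\cls C=O[C]$, and give $P$ the topology with base $\cls C$. By Step 3, the lattice $\cls C$ is a Heyting algebra isomorphic to $\m C$. For $V,W\in\cls C$, the interior of $(P\setminus V)\cup W$ is the union of all $Z\in\cls C$ with $Z\cap V\subseteq W$. The largest such $Z$ is the implication $V\to W$ of $\cls C$. Hence $\cls C$ is a subalgebra of the Heyting algebra of open sets.
\end{proof}

Applying the theorem to a Lindenbaum algebra on countably many variables, we obtain a completeness theorem without exceptions.

\begin{corollary}
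Every intermediate logic is the set of formulas valid in some topological space when valuations range over a suitable base that is closed under the Heyting operations and under countable unions.
\end{corollary}

\section{A general discussion of the hypotheses}\label{s:discussion}

We close with two examples that mark the limits of Theorem~\ref{thm:main}. The first, a version of L\"ob's argument, shows that in its generality we can neither adjoin countable meets nor remove the bound $\kappa$.

\begin{example}\label{ex:km}
Let $\m A$ be the chain
\[
0=a_0<a_1<a_2<\dots<c_2<c_1<c_0=1,
\]
regarded as a KM-algebra in which $^*$ takes each element other than $1$ to its cover. Add constants for the $c_n$. By Lemma~\ref{lem:km}, the term $\Box x=x$ is a compatible interior operator for $\Var(\m A)$.

Suppose that $y=\bigwedge_nc_n$ exists in some member of $\Var(\m A)$. Then $y^*\le c_{n+1}^*=c_n$ for all $n$, so $y^*\le y$ and $y=y^*\to y=1$. Thus $c_1\approx1$ holds in every member of $\Var(\m A)$ that has countable meets, but fails in $\m A$.
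\end{example}

For this $\m A$ and $\kappa>\aleph_0$, a $\kappa$-join-complete extension in which $\m A$ is join-dense would be complete, and so could not belong to $\Var(\m A)$. This is why we had to go beyond the join-extensions of \cite{GSTZ}.

The second example shows that the restriction to open elements is needed. Its argument is the one familiar from modal incompleteness (compare \cite{Ger75,Lit04}).

\begin{example}
Let $\m A$ be the Boolean algebra of finite and cofinite subsets of $\omega$, with $\Diamond a=\{n\mid k\in a\text{ for some }k\ge n\}$, $\Box a=\neg\Diamond\neg a$, and constants $d_n=\{n\}$. It is a transitive modal algebra. It satisfies $d_n\le\Diamond d_{n+1}$, $d_n\land d_k\approx0$ for $n\ne k$, and Grzegorczyk's law
\[
x\le\Diamond\bigl(x\land\neg\Diamond(\Diamond x\land\neg x)\bigr).
\]
Suppose that $p=\bigvee_nd_{2n}$ exists in some member of $\Var(\m A)$. Then $d_{2n+1}\le\Diamond p\land\neg p$, and so $d_{2n}\le\Diamond(\Diamond p\land\neg p)$, for all $n$. Hence $p\le\Diamond(\Diamond p\land\neg p)$, and Grzegorczyk's law gives $p=0$. Thus $d_0\approx0$ holds in every member of $\Var(\m A)$ that has all countable joins, but fails in $\m A$.
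\end{example}

In the extensions of Corollary~\ref{cor:heyting}, all meets of fewer than $\kappa$ elements of the form $a_j\to b$, with $b$ fixed, do exist, since $\bigwedge_j(a_j\to b)=(\bigvee_ja_j)\to b$. We do not know whether arbitrary countable meets can be adjoined in every variety of Heyting algebras without further operations. By Example~\ref{ex:km}, a proof would have to use a property of Heyting terms beyond their compatibility.

\end{document}
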